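# Quadratic BSDEs with jumps: existence without a comparison principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider scalar backward SDEs driven by a Brownian motion and a random measure of possibly infinite activity. We prove that a solution exists whenever the generator is continuous and of quadratic–exponential growth and the data have one exponential moment. No monotonicity in the jump integrand (condition $A_\gamma$) is assumed, nor any Lipschitz continuity, convexity or Markov structure. For bounded solutions we also prove uniqueness under a monotonicity condition that may degenerate. For odd integral generators, in infinite activity, this condition is necessary as well as sufficient.

## 1. Introduction

### 1.1 Setting

We use the setting of Becherer, Büttner and Kentia [BBK]. The horizon $T$ is finite, the filtration satisfies the usual conditions, and $B$ is a $d$-dimensional Brownian motion, possibly absent. The integer-valued random measure $\mu$ lives on $[0,T]\times E$, with $E$ standard Borel, and has compensator
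$$\nu_t(de)\,dt=\zeta_t(e)\lambda(de)\,dt .$$
Here $\lambda$ is $\sigma$-finite and $\zeta\ge0$ is predictable and bounded. Every square integrable martingale is assumed to have the form $M_0+Z\cdot B+U*\tilde\mu$, where $\tilde\mu$ is the compensated measure.

We usually suppress $(\omega,t)$ and write $\nu(u)=\int u\,d\nu_t$, $L^p=L^p(\nu_t)$ and $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. For processes, "a.e." refers to $\mathbb P\otimes dt$. The equation is
$$Y_t=\xi+\int_t^T f_s(Y_{s-},Z_s,U_s)\,ds-\int_t^TZ_s\,dB_s-\int_t^T\!\!\int_EU_s(e)\,\tilde\mu(ds,de).\tag{1}$$
In a solution, $Y$ is adapted and càdlàg, $Z$ and $U$ are predictable, and $\int_0^T(|f|+|Z|^2+\|U\|_2^2)\,dt<\infty$ a.s. The solution is *bounded* if $Y$ is. A generator is always assumed to give a predictable process when predictable arguments are inserted.

For $\gamma>0$ put
$$j_\gamma(x)=(e^{\gamma x}-1-\gamma x)/\gamma,\qquad \mathcal U=\{u:\nu(\cosh\gamma u-1)<\infty\}\subset L^2 .$$
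We say that $(y_k,z_k,u_k)\to(y,z,u)$ *dominatedly* if $(y_k,z_k)\to(y,z)$, $u_k\to u$ $\nu$-a.e., and $\sup_k|u_k|\in\mathcal U$. Our two hypotheses on $f:\mathbb R\times\mathbb R^d\times\mathcal U\to\mathbb R$ are as follows.

**(C)** $f$ is continuous along dominatedly convergent sequences.

**(Q)** For a constant $\beta\ge0$ and a predictable $l\ge0$,
$$-l-\beta|y|-\tfrac\gamma2|z|^2-\nu(j_\gamma(-u))\le f(y,z,u)\le l+\beta|y|+\tfrac\gamma2|z|^2+\nu(j_\gamma(u)).$$

Condition (C) follows from continuity on $\mathbb R\times\mathbb R^d\times L^2$. Condition (Q) is the standard quadratic–exponential growth condition.

### 1.2 Known results

In the Brownian case, continuity and quadratic growth suffice for existence [K, BH, BE]. With jumps the comparison principle can fail [BBP]. The usual remedy is Royer's condition $A_\gamma$ [R]:
$$f(y,z,u)-f(y,z,u')\le\nu(\Gamma(u-u'))\quad\text{for a suitable kernel }\Gamma>-1 .$$

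The well-posedness theorem of [BBK] (Theorem 4.13, extending Morlais [Mo]) treats bounded $\xi$ and
$$f_t(y,z,u)=\hat f_t(y,z)+\int_E g_t(u(e),e)\,\nu_t(de).\tag{2}$$
It requires $\hat f$ to be Lipschitz and $g$ to be locally $O(x^2)$, with $g'>-1$ locally bounded. It also requires $g$ to have one sign, a matching one-sided bound on $\hat f$, and either a bounded zero of the generator or a bounded $\hat f$ independent of $y$. Uniqueness is proved when, locally, $g'\ge-1+\delta$ and $|g'(x)|\le K|x|$.

The strongest other results I know are the following.

- Fujii and Takahashi [FT1] prove existence for bounded data under (Q), a local Lipschitz condition and $A_\gamma$. Their uniqueness result does not need $A_\gamma$. In [FT2] they remove $A_\gamma$ in a Markovian setting, but retain it in the non-Markovian case. The recent paper [JLS] also assumes it.
- El Karoui, Matoussi and Ngoupeyou [EMN] treat unbounded data under continuity, (Q) and $A_\gamma$. Matoussi and Salhi [MS] do so for infinite activity, for generators (2) and data with all exponential moments.
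- Other approaches need small data or twice differentiable generators [KPZ], or convexity [LS, GLX]. In particular, [GLX] dispenses with $A_\gamma$ for convex or concave generators and finite activity.

### 1.3 New results

**Theorem A.** *Assume (C) and (Q). Put $\Xi_t=e^{\beta(T-t)}|\xi|+\int_t^Te^{\beta(s-t)}l_s\,ds$ and suppose $\mathbb E e^{\gamma\Xi_0}<\infty$. Then (1) has a solution with $|Y_t|\le\gamma^{-1}\log\mathbb E_te^{\gamma\Xi_t}$.*

So the Brownian existence theorem holds with jumps under no further hypothesis. For bounded data, the growth in $u$ need only be controlled locally.

**Theorem B.** *Let $f$ be defined for $u\in L^2\cap L^\infty$, and be continuous in $(y,z,u)$ along sequences whose $u$-components are uniformly bounded and converge in $L^2$. Assume:*

- **(B1)** *For each $R$, (Q) holds on $\{|y|\le R,\ |u|\le2R\}$ with $\beta=0$ and constants $\gamma,l$ depending on $R$.*
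- **(B2)** *There is $C\ge0$ such that, for all $y\ge0$ and $p\in L^1$ with $0\le p\le2y$,*
$$f(y,0,-p)-\nu(p)\le C(1+y),\qquad f(-y,0,p)+\nu(p)\ge-C(1+y).$$

*Then (1) has a bounded solution for every bounded $\xi$. For every bounded solution, $Z\cdot B$ and $U*\tilde\mu$ are BMO martingales.*

The assumptions of [FT1] other than $A_\gamma$ imply those of Theorem B. Together with [FT1, Proposition 3.1], this removes $A_\gamma$ from their existence and uniqueness theorem in the general, non-Markovian case.

For uniqueness we use a kernel that need not stay away from $-1$.

**(M)** For each $R$ there are $K$ and a nondecreasing $c:(0,\infty)\to(0,\infty)$ with the following property. Let $(y,z,u)$ and $(y',z',u')$ be predictable arguments with $|y|,|y'|\le R$ and $|u|,|u'|\le2R$. Put $N=1+|z|+|z'|+\|u\|_2+\|u'\|_2$. Then there is a predictable $\Gamma$ with $\|\Gamma\|_2\le KN$ such that
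$$f(y,z,u)-f(y',z',u')\le K|y-y'|+KN|z-z'|+\nu(\Gamma(u-u')),$$
$$(1+\Gamma)|u-u'|\ge c(|u-u'|)\quad\text{on }\{u\ne u'\}.$$

**Theorem C.** *Under (B1) and (M), two bounded solutions with $Y_T\le Y'_T$ satisfy $Y\le Y'$. In particular, bounded solutions are unique.*

**Corollary D.** *Let $f$ have the form (2), with $\hat f$ continuous in $(y,z)$ and $g$ continuous in $x$. Put $h(x)=x+g(x)$. Assume, uniformly in $(\omega,t,e)$ and for every $R$:*

1. *$|\hat f(y,z)|\le K_R(1+|z|^2)$ for $|y|\le R$, and $\pm\hat f(\pm y,0)\le C(1+y)$ for all $y\ge0$.*
2. *$|g(x)|\le K_Rx^2$ and $xh(x)\ge\varepsilon_Rx^2$ for $|x|\le R$, where $\varepsilon_R>0$.*

*Then every bounded $\xi$ admits a bounded solution. It is unique if, in addition, for $|y|,|y'|\le R$ and $-R\le x'<x\le R$,*
$$|\hat f(y,z)-\hat f(y',z')|\le K_R\big(|y-y'|+(1+|z|+|z'|)|z-z'|\big),$$
$$|g(x)-g(x')|\le K_R(|x|+|x'|)|x-x'|,\qquad h(x)-h(x')\ge c_R(x-x'),\tag{3}$$
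*where $c_R(\cdot)$ is a positive nondecreasing function.*

This contains [BBK, Theorem 4.13], read with $\hat f(0,0)$ bounded as its proof requires. Indeed, if $h$ is increasing and $|g(x)|\le K_Rx^2$, then $h(x)/x\ge\frac12$ for $0<|x|\le x_0:=R\wedge(2K_R)^{-1}$. Hence assumption 2 holds with $\varepsilon_R=x_0/(2R)$.

**Proposition E.** *Let $\zeta\equiv1$, and let $\lambda$ be atomless with infinite mass. Let $f=\int g(u)\,d\lambda$, where $g:\mathbb R\to\mathbb R$ is odd and satisfies the first inequality in (3). Then (1) has exactly one bounded solution for every bounded $\xi$ if and only if $x+g(x)$ is strictly increasing.*

For example, $g(x)=(\sin x-x)/2$ gives a well-posed equation although $g'(\pi)=-1$. For $g(x)=-x^3/(1+x^2)$, every bounded $\xi$ admits a bounded solution, but uniqueness, and hence comparison, fails.

### 1.4 Method

We consider *traps*: pairs of barriers whose defining inequalities account for every post-jump value between them. Every trap contains a minimal one. The walls of a minimal trap can be approximated from inside, and this lets us construct a solution *forward* in time between them. Minimality then forces the two walls to coincide.

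Coupled barriers go back to Müller's theorem on ODE systems [Mü]. Computing sets of continuation values backward and selecting forward is familiar from dynamic games [APS]. We also use the exponential transform [K] and inf-convolution [LSM]. Section 2 adapts the quadratic semimartingale theory of [BE, EMN].

## 2. Quadratic semimartingales

In Sections 2 and 3 we assume (C) and (Q) with $\beta=0$ and $\int_0^Tl\,dt<\infty$. Multiplying $Y$ by $\gamma$, we take $\gamma=1$. Put $j=j_1$, $\Phi=\cosh-1$, $\Lambda_t=\int_0^tl\,ds$, and
$$\overline q(z,u)=l+\tfrac12|z|^2+\nu(j(u)),\qquad \underline q(z,u)=-\overline q(-z,-u).$$
Then $\underline q\le0\le\overline q$ and $\overline q-\underline q=2l+|z|^2+2\nu(\Phi(u))$. Since $x+j(x)$ and $x-j(-x)$ are increasing,
$$q(z,u')\le q(z,u)+\nu(u-u')\qquad\text{for }u'\le u\text{ in }\mathcal U,\quad q\in\{\underline q,\overline q\}.\tag{4}$$
Treating the cases $|b|\le1$ and $|b|>1$ separately gives
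$$|a|\le c+|b|\ \Longrightarrow\ \Phi(a)\le C_c\,(a^2\wedge1+\Phi(b)),\tag{5}$$
with $C_c$ increasing in $c$.

Call $Y$ *regular* if
$$dY=-\alpha^Ydt+Z^YdB+U^Yd\tilde\mu,\qquad \int_0^T\big(|\alpha^Y|+|Z^Y|^2+\nu(\Phi(U^Y))\big)dt<\infty .$$
Write $\Theta^Y=(Y_-,Z^Y,U^Y)$. Regular processes are quasi-left-continuous. Itô's formula gives
$$\begin{aligned}
de^{\Lambda+Y}&=e^{\Lambda+Y_-}\big[(\overline q(Z,U)-\alpha)\,dt+Z\,dB+(e^U-1)\,d\tilde\mu\big],\\
de^{\Lambda-Y}&=e^{\Lambda-Y_-}\big[(\alpha-\underline q(Z,U))\,dt-Z\,dB+(e^{-U}-1)\,d\tilde\mu\big].
\end{aligned}\tag{6}$$
If $L\le Y\le H$ are regular, comparing values at the atoms of $\mu$ shows that, $\mathbb P\otimes dt\otimes\nu$-a.e.,
$$L_-+U^L\le Y_-+U^Y\le H_-+U^H,\quad\text{hence}\quad|U^Y|\le H_--L_-+|U^L|\vee|U^H|.\tag{7}$$

Let $\mathcal Q$ be the set of càdlàg $Y$ for which both $e^{\Lambda+Y}$ and $e^{\Lambda-Y}$ are submartingales on $[0,T]$. Each of these submartingales is dominated by a martingale and is therefore of class (D).

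**Lemma 1.** *(a) Every $Y\in\mathcal Q$ is regular, with $\underline q\le\alpha^Y\le\overline q$.*

*(b) Let $L\le Y\le H$ with $L,H\in\mathcal Q$. If $e^{\Lambda-Y}$ is a martingale plus an adapted absolutely continuous process, then $Y$ is regular. If $Y$ is regular with $\underline q\le\alpha^Y\le\overline q$, then $Y\in\mathcal Q$.*

*(c) Let $L,H\in\mathcal Q$. If, on a stochastic interval $[\sigma,\tau]$, $Y$ is regular with $L\le Y\le H$ and $\underline q\le\alpha^Y\le\overline q$, then*
$$\mathbb E_\sigma\int_\sigma^\tau e^{-|Y|}(\overline q-\underline q)(Z^Y,U^Y)\,dt\le\mathbb E_\sigma\big[e^{\Lambda_T}(e^{H_T}+e^{-L_T})\big].\tag{8}$$

*Proof.* By the representation property and $L^1$-approximation, no martingale jumps at a predictable time. If $Y\in\mathcal Q$, the Doob–Meyer decomposition then shows that both $e^{\pm Y}$ have nonnegative jumps at predictable times. So $Y$ has no such jumps.

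Thus in (a), and in the first part of (b), $Y$ is a quasi-left-continuous semimartingale and $e^{|Y|}$ is dominated by a martingale. Doob's maximal inequality gives $\sup_t|Y_t|\in L^2(\mathbb P)$. Hence $Y=Y_0-A+Z\cdot B+U*\tilde\mu$, with $A$ continuous of finite variation and a locally square integrable martingale part.

Since $e^{\pm Y}$ are special semimartingales, $\int_0^T\nu(\Phi(U))\,dt<\infty$, and (6) holds with $dA$ in place of $\alpha\,dt$. In (a) this yields $\underline q\,dt\le dA\le\overline q\,dt$. In (b) it yields $dA\ll dt$.

For the remaining assertions, (6) shows that $e^{\Lambda\pm Y}$ are local submartingales, dominated by $e^{\Lambda+H}$ and $e^{\Lambda-L}$ respectively. They are therefore submartingales. Adding their expected drifts gives (8). ∎

If $\mathbb Ee^{\Lambda_T+|\xi|}<\infty$, define
$$\underline S_t=\Lambda_t-\log\mathbb E_te^{\Lambda_T-\xi},\qquad\overline S_t=\log\mathbb E_te^{\Lambda_T+\xi}-\Lambda_t.\tag{9}$$
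By Jensen's inequality both belong to $\mathcal Q$, and $\underline S\le\overline S$. By (6), $\alpha^{\underline S}=\underline q$ and $\alpha^{\overline S}=\overline q$.

**Lemma 2.** *Let $Y^n\in\mathcal Q$ be a monotone sequence lying between $L,H\in\mathcal Q$. Then $Y=\lim Y^n\in\mathcal Q$. Along a subsequence we have, a.e., that $\Theta^{Y^n}\to\Theta^Y$ dominatedly and*
$$\liminf\alpha^{Y^n}\le\alpha^Y\le\limsup\alpha^{Y^n}.$$

*Proof.* By symmetry let $Y^n$ increase. An increasing limit of càdlàg supermartingales is càdlàg [DM, VI.18]. Applied to $-e^{\Lambda-Y^n}$, this shows that $Y$ is càdlàg. Dominated convergence gives $Y\in\mathcal Q$.

None of these processes jumps at predictable times, so the predictable section theorem gives $Y^n_-\uparrow Y_-$. If càdlàg functions and their left limits decrease to zero on $[0,T]$, the convergence is uniform [DM, VII.2]. Hence $\eta_n:=\sup_t|Y_t-Y^n_t|\to0$ a.s. and in $L^2(\mathbb P)$.

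Let $\tau_k=T\wedge\inf\{t:|L_t|\vee|H_t|>k\}$. By (8), $\mathbb E\int_0^{\tau_k}(|\alpha^{Y^n}|+|\alpha^Y|)\,dt\le C_k$, uniformly in $n$. Stop $(Y-Y^n)^2$ at $\sigma=\tau_k\wedge\inf\{t:|Y_t-Y_t^n|>\varepsilon\}$. Itô's formula gives
$$\mathbb E\int_0^\sigma\big(|Z^n-Z|^2+\|U^n-U\|_2^2\big)dt\le\mathbb E\eta_n^2+2\varepsilon C_k .$$
Since $\sigma=\tau_k$ on $\{\eta_n\le\varepsilon\}$, and $\tau_k=T$ for large $k$, the integrals over $[0,T]$ tend to zero in probability.

Pass to a subsequence along which these integrals are a.s. summable and the martingale parts converge uniformly a.s. Then $(Z^n,U^n)\to(Z,U)$ almost everywhere, and $\sup_n|Z^n|^2+\|\sup_n|U^n|\|_2^2$ is a.s. integrable in $t$. By (5) and (7), so is $\nu(\Phi(\sup_n|U^n|))$.

This proves the dominated convergence, and it bounds $|\alpha^{Y^n}|$ by a function that is integrable in $t$. Since $\int_s^t\alpha^{Y^n}\to\int_s^t\alpha^Y$ for all $s<t$, Fatou's lemma and Lebesgue differentiation finish the proof. ∎

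## 3. Traps

For $L\le H$ in $\mathcal Q$, let $D=H-L$ be the width and $w=D_-+U^H-U^L\ge0$ the width after a jump.

**Definition.** The pair $(L,H)$ is a *trap* for $\xi$ if $L_T\le\xi\le H_T$ and, a.e., for all $p\in L^1$ with $0\le p\le w$,
$$\alpha^H\ge f(H_-,Z^H,U^H-p)-\nu(p),\qquad\alpha^L\le f(L_-,Z^L,U^L+p)+\nu(p).\tag{10}$$

The arguments in (10) lie in $\mathcal U$ by (5).

**Theorem 3.** *Every trap contains a solution of (1).*

Replacing $l$ by $l+1$ only enlarges $\mathcal Q$, so we may assume
$$\underline q+1\le f\le\overline q-1.\tag{11}$$
We will use the symmetry $(L,H,\xi,f)\mapsto(-H,-L,-\xi,-f(-\,\cdot))$.

### 3.1 Minimal traps

**Lemma 4.** *Every trap contains a trap that is minimal for inclusion.*

*Proof.* Let $(L^k,H^k)$ be a nested sequence of traps with limit $(L,H)$. By Lemma 2, $L,H\in\mathcal Q$. Any $p\in L^1$ with $0\le p\le w$ is allowed in (10) for every $k$.

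Along the subsequence of Lemma 2, $U^{H^k}-p\to U^H-p$ dominatedly. This follows from (5), because these functions are bounded both by $\sup_k|U^{H^k}|+p$ and by $D^1_-+|U^{L^1}|\vee|U^{H^1}|$. So the first inequality in (10) passes to the limit, and the second does by symmetry. Thus $(L,H)$ is a trap.

The functional $J(L,H)=\mathbb E[\int_0^T\arctan D_t\,dt+\arctan D_T]$ is strictly increasing for inclusion. Choose nested traps $P_k$ with $J(P_{k+1})\le\inf_{P\subset P_k}J(P)+1/k$. Their limit is minimal. ∎

### 3.2 Approximating a wall from inside

**Lemma 5.** *Let $(L,H)$ be a trap for $\xi$. There is an increasing sequence $H^n\in\mathcal Q$, with $H^n\le H$, $H^n_T=\xi$ and characteristics $(\alpha^n,Z^n,U^n)$, such that:*

*(a) With $H^\infty=\lim H^n$, the pair $(L,H^\infty)$ is a trap.*

*(b) There are predictable $p^n\ge0$ with $\nu(\{p^n>0\})\le n^6$ such that, a.e. on $\{H^n_->L_-\}$,*
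$$\alpha^n<f(H^n_-,Z^n,V^n)+\nu(V^n-U^n),\qquad V^n:=(U^n-p^n)\vee(L_-+U^L-H^n_-).\tag{12}$$

On that set $V^n$ belongs to $\mathcal U$ and differs from $U^n$ only on a set of finite measure.

*Proof.* **Step 1: an auxiliary generator.** Let
$$\mathcal O=\{\vartheta=(y,z,u)\in\mathbb R\times\mathbb R^d\times\mathcal U:\ y\le H_-,\ \ y+u\le H_-+U^H\}.$$
Put $\hat y=y\vee L_-$ and $\hat u=u\vee(L_-+U^L-\hat y)$, so that $u\le\hat u\le u\vee U^L$. Define
$$\varphi_n(\vartheta)=\min\Big\{\overline q(z,u),\ \max\{\underline q(z,u)+1,\,f(\hat y,z,\hat u)\}+n(L_--y)^+\Big\},\qquad\varphi=\sup_n\varphi_n .$$
Each $\varphi_n$ satisfies (C), and $\underline q<\varphi_n\le\varphi\le\overline q$. For $y<L_-$ we have $\varphi=\overline q$. For $y\ge L_-$, (4) and (11) give
$$\varphi(\vartheta)\le f(y,z,\hat u)+\nu(\hat u-u),\qquad\text{with equality if }\hat u=u.\tag{13}$$

Write $\vartheta-p=(y,z,u-p)$, and call $p$ *allowed* at $\vartheta$ if $p\in L^1_+$ and $u-p\in\mathcal U$. At $\Theta^H-p$ we have $\hat u=U^H-p\wedge w$. So (10) and (13) give
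$$\alpha^H\ge\varphi(\Theta^H-p)-\nu(p)\qquad\text{for all allowed }p.\tag{14}$$

**Step 2: exponential coordinates.** Let $\mathbb X=\mathbb R\times\mathbb R^d\times(L^1+L^2)$, with the sum of the three norms. Define an injection $\Psi:\mathcal O\to\mathbb X$ and a function $F>0$ on its range by
$$\Psi\vartheta=e^{\Lambda-y}(-1,\ z,\ 1-e^{-u}),\qquad F(\Psi\vartheta)=e^{\Lambda-y}(\varphi-\underline q)(\vartheta).$$
Let $Y\le H$ be regular and put $X=-e^{\Lambda-Y}$. By (6), the triple formed by $X_-$ and the two integrands of $X$ is $\Psi\Theta^Y$. The drift of $X$ is $-a\,dt$, where $a=e^{\Lambda-Y_-}(\alpha^Y-\underline q(Z^Y,U^Y))$.

The map $p\mapsto\pi=e^{\Lambda-y-u}(e^p-1)$ is a bijection from the allowed $p$ onto $L^1_+$, and $\{p>0\}=\{\pi>0\}$. With subtraction acting on the last coordinate, we have $\Psi(\vartheta-p)=\Psi\vartheta-\pi$ and
$$F(\Psi\vartheta-\pi)-\nu(\pi)=e^{\Lambda-y}\big[\varphi(\vartheta-p)-\nu(p)-\underline q(z,u)\big].\tag{15}$$
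These statements follow from the identity $j(p-u)-j(-u)=e^{y-\Lambda}\pi-p$ and the fact that $\log(1+v)\in\mathcal U$ whenever $0\le v\in L^1+L^2$.

Give $\mathcal O$ the metric induced by $\Psi$. Dominated convergence implies convergence in this metric. Conversely, a convergent sequence has a subsequence along which $u_k\to u$ $\nu$-a.e. and $|1-e^{-u_k}|\le v$ for some $v\in L^1+L^2$. The constraint defining $\mathcal O$ then gives, for some constant $c$,
$$-\log(1+v)\le u_k\le2v\,1_{\{v\le1/2\}}+(c+|U^H|)\,1_{\{v>1/2\}} .$$
Both bounds lie in $\mathcal U$, so the subsequence converges dominatedly. Hence $\varphi_n$ and $\underline q$ are continuous on $\mathcal O$.

**Step 3: Lipschitz equations.** For $x\in\mathbb X$ define
$$F_n(x)=n\wedge\inf_{\vartheta\in\mathcal O}\big\{e^{\Lambda-y}(\varphi_n-\underline q)(\vartheta)+n\|x-\Psi\vartheta\|\big\},$$
$$G_n(x)=\Big(\sup_{\pi\in L^1_+}\{F_n(x-\pi)-\nu(\pi)\}-\frac2n\Big)^+ .$$
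Both functions are $n$-Lipschitz, take values in $[0,n]$, and increase with $n$. By continuity of each $\varphi_m$, we have $F_n\uparrow F$ on $\Psi\mathcal O$. Also
$$G_n(x)\ge G_n(x-\pi)-\nu(\pi)\qquad(\pi\in L^1_+).\tag{16}$$

To check measurability, fix a countable ring of sets of finite $\lambda$-measure that covers $E$ and generates its $\sigma$-field. Let $\mathcal S$ be the set of rational simple functions over this ring. By truncation and $L^2$-approximation, every element of $\mathcal U$ is a dominated limit of elements of $\mathcal S$. The infimum may therefore be restricted to the countable predictable family
$$\big(y\wedge H_-,\ z,\ u\wedge(H_-+U^H-y\wedge H_-)\big),\qquad(y,z,u)\in\mathbb Q^{1+d}\times\mathcal S .$$
Likewise, the supremum may be restricted to nonnegative $\pi\in\mathcal S$.

Let $X^0=-e^{\Lambda-\underline S}$, which is a martingale, and let $X^H=-e^{\Lambda-H}$. Since $X^H$ is a supermartingale with $X^H_T\ge X^0_T$, we have $X^H\ge X^0$.

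Consider the BSDE with terminal value $0$ and generator $G_n(\Psi\Theta^{\underline S}+\cdot)$. This generator is bounded and Lipschitz on $\mathbb R\times\mathbb R^d\times L^2$, so Picard iteration gives a square integrable solution (see [B, Proposition 3.2]). Its first component $R^n$ satisfies $0\le R^n\le nT$. Put $X^n=X^0+R^n$, and let $x^n$ be its triple. The drift of $X^n$ is $-G_n(x^n)\,dt$.

**Step 4: ordering.** We claim that $X^n\le X'$ for $X'=X^{n+1}$ and for $X'=X^H$. In both cases $X'\ge X^0$. The triple $x'$ and the drift $-a'dt$ of $X'$ satisfy $a'\ge G_n(x')$. For $X^H$, this follows from (14), (15) and $a'\ge0$.

Let $W=X^n-X'$, with integrands $\bar z,\bar u$. Then $W^+\le nT$ and $W^+_T=0$. Where $W_-\le0$, the drift of $(W^+)^2$ is nonnegative. Where $s:=W_->0$, put $\pi=(s+\bar u)^-\in L^1_+$. By Itô's formula, the drift density of $(W^+)^2$ is then
$$-2s\,(G_n(x^n)-a')+|\bar z|^2+\|\bar u+\pi\|_2^2+2s\,\nu(\pi).$$
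By (16),
$$G_n(x^n)-a'\le G_n(x^n)-G_n(x'-\pi)+\nu(\pi)\le n\big(s+|\bar z|+\|\bar u+\pi\|_2\big)+\nu(\pi).$$
So the drift density is at least $-(2n+2n^2)s^2$. Hence $e^{(2n+2n^2)t}(W_t^+)^2$ is a bounded submartingale that vanishes at $T$, which proves the claim.

Set $H^n=\Lambda-\log(-X^n)$. Then $\underline S\le H^n\le H^{n+1}\le H$ and $H^n_T=\xi$. By Lemma 1(b), $H^n$ is regular. Moreover $\Theta^n:=\Theta^{H^n}\in\mathcal O$ and $x^n=\Psi\Theta^n$.

**Step 5: proof of (b).** Where $G_n(x^n)>0$, take the first nonnegative $\pi_0\in\mathcal S$ with
$$F_n(x^n-\pi_0)-\nu(\pi_0)>G_n(x^n)+1/n .$$
Then $\nu(\pi_0)\le n$. The function $\pi=\pi_01_{\{\pi_0>n^{-5}\}}$ satisfies $\nu(\{\pi>0\})\le n^6$ and $\|\pi-\pi_0\|_2\le n^{-2}$. Since $F_n$ is $n$-Lipschitz and $F_n\le F$,
$$G_n(x^n)<F(x^n-\pi)-\nu(\pi).$$
Where $G_n(x^n)=0$, this inequality holds with $\pi=0$, because $F>0$.

Let $p^n$ correspond to $\pi$. By (15),
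$$\alpha^n<\varphi(\Theta^n-p^n)-\nu(p^n).$$
Together with (13), this gives (12). Together with (4), it gives $\alpha^n\le\overline q$. Also $\alpha^n\ge\underline q$, since $G_n\ge0$. Thus $H^n\in\mathcal Q$ by Lemma 1(b).

**Step 6: proof of (a).** For $n\ge m$ and all $\pi\in L^1_+$,
$$e^{\Lambda-H^n_-}\big(\alpha^n-\underline q(Z^n,U^n)\big)=G_n(x^n)\ge F_m(x^n-\pi)-\nu(\pi)-2/n .$$
Let $n\to\infty$ along the subsequence of Lemma 2, and then let $m\to\infty$. By (15), the process $H^\infty\in\mathcal Q$ satisfies (14).

In particular, $\alpha^{H^\infty}=\overline q$ on $\{H^\infty_-<L_-\}$. Fix $t$ and let $\tau=\inf\{s\ge t:H^\infty_s\ge L_s\}\le T$. By (6), $e^{\Lambda+H^\infty}$ is a martingale on $[t,\tau]$. Therefore
$$e^{\Lambda_t+H^\infty_t}=\mathbb E_te^{\Lambda_\tau+H^\infty_\tau}\ge\mathbb E_te^{\Lambda_\tau+L_\tau}\ge e^{\Lambda_t+L_t},$$
so $H^\infty\ge L$.

The first inequality in (10) for $(L,H^\infty)$ now follows from (14) for $H^\infty$ and the equality case of (13). The second is inherited from $(L,H)$, because $w$ has decreased. ∎

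### 3.3 Moving forward inside a minimal trap

Let $(L,H)$ be a minimal trap. Lemma 5 and its mirror image give sequences $H^n\uparrow H$ and $L^n\downarrow L$, and show that $L_T=H_T=\xi$.

Call an $\mathcal F_\sigma$-measurable $\eta$ *admissible* at a stopping time $\sigma$ if, a.s., either $L_\sigma=\eta=H_\sigma$, or $L^n_\sigma\le\eta\le H^n_\sigma$ for some $n=n(\omega)$. Values strictly between $L_\sigma$ and $H_\sigma$ are admissible.

**Lemma 6.** *Let $\eta$ be admissible at $\sigma$. There are a stopping time $\tau\ge\sigma$ and a regular process $Y$ on $[\sigma,\tau]$ such that*
$$Y_\sigma=\eta,\qquad\alpha^Y=f(\Theta^Y),\qquad L\le Y\le H,$$
*and $Y_\tau$ is admissible at $\tau$. Moreover, one of the two gaps $Y-L$ and $H-Y$ is smaller at $\tau$ than at $\sigma$ by at least $D_\sigma/4$.*

*Proof.* On $\{D_\sigma=0\}$ take $\tau=\sigma$. By symmetry and a countable $\mathcal F_\sigma$-measurable partition, we may otherwise assume that, for a fixed $n$,
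$$2\delta:=\eta-L_\sigma\ge D_\sigma/2>0,\qquad\eta\le H^n_\sigma .$$
Put $K=H^n-L$, and let $k=K_-+U^n-U^L\le w$ be its value after a jump. The coefficients below are defined on the predictable set $\{t>\sigma,\ K_{t-}\ge\delta\}$.

*Choice of the jumps.* For $0<\kappa\le1/2$ put
$$\hat k=\max\{k-p^n,\ \kappa\,(w\wedge\delta)\},\qquad V=U^L+\hat k-K_- .$$
Then $0\le\hat k\le w$. We have $\hat k=k$ and $V=U^n$ outside the set $A_t=\{p^n>0\}\cup\{k<\delta/2\}$. Its measure satisfies
$$\nu(A_t)\le n^6+4\delta^{-2}\|U^n-U^L\|_2^2,$$
which is a.s. integrable in $t$.

Also $V^n\le V\le V^n+\kappa\delta1_{A_t}$. By (C) and the strict inequality (12), we can choose a predictable $\kappa\in\{1/2,1/3,\dots\}$ such that
$$\hat\alpha:=\alpha^n-\nu(V-U^n)\le f(H^n_-,Z^n,V).\tag{17}$$
Since $|V|\le D_-+|U^L|\vee|U^H|$, (5) shows that $\nu(\Phi(V))$ is a.s. integrable in $t$. By Cauchy–Schwarz, so is $\nu(|V-U^n|)$.

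Call an atom $(t,e)$ of $\mu$ a *reset* if $t>\sigma$, $K_{t-}\ge\delta$ and $e\in A_t$. There are a.s. finitely many resets.

*An ordinary differential equation.* For $r\in[0,1]$ define
$$\Theta^r=(y^r,Z^r,U^r)=(1-r)\Theta^L+r(H^n_-,Z^n,V),\qquad b(t,r)=\frac{(1-r)\alpha^L+r\hat\alpha-f(\Theta^r)}{K_-}.$$
Put $b=0$ where $K_-<\delta$, and extend $b(t,\cdot)$ by constants outside $[0,1]$. Then $b$ is predictable and continuous in $r$, and $\sup_r|b(t,r)|$ is a.s. integrable in $t$. By (17), $b(t,r)\le0$ for $r\ge1$.

The equation $r'=b(t,r)$ has an adapted solution from any stopping time and any initial value known at that time. To see this, replace $b$ by $\sup_{s\in\mathbb Q}\{b(t,s)-m|r-s|\}$. These functions are Lipschitz in $r$ and decrease to $b$ locally uniformly in $r$ as $m\to\infty$. The corresponding unique solutions are adapted and decrease to a solution. Any solution that starts in $(-\infty,1]$ stays there.

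*Construction of $Y$.* Start from $r_\sigma=2\delta/K_\sigma\in(0,1]$. As long as $K_-\ge\delta$ and $r\ge0$, integration by parts gives
$$d(L+rK)=-f(\Theta^r)\,dt+Z^r\,dB+U^r\,d\tilde\mu+r(U^n-V)\,d\mu .$$
The last term acts only at resets. So we put $Y=L+rK$ before the next reset. At that reset $(t,e)$ we omit the last term, which means setting
$$Y_t=L_t+r_{t-}\hat k_t(e).\tag{18}$$
Formula (18) also holds at all other atoms of $\mu$. We stop at
$$\tau=\inf\{t\ge\sigma:Y_t-L_t\le\delta\}.$$

If a reset does not stop the process, then $\hat k>\delta$, and hence $\hat k=k-p^n\le k=K_t$. We can therefore restart the differential equation from $r_t=(Y_t-L_t)/K_t\in(0,1]$.

Before $\tau$ we have $rK>\delta$ and $r\le1$. Since $r$ is continuous between restarts, it stays positive, and so $K>\delta$. Thus $K_-\ge\delta$ and $r_-\in(0,1]$ on $(\sigma,\tau]$, as the construction requires. Since $K_T=0$, we have $\tau\le T$.

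So $Y$ is regular on $[\sigma,\tau]$, has $\alpha^Y=f(\Theta^Y)$, and lies between $L$ and $H$. The gap $Y-L$ has dropped by at least $\delta\ge D_\sigma/4$.

*Admissibility.* If $D_\tau=0$ there is nothing to prove, so let $D_\tau>0$. If $\mu$ has no atom at $\tau$, then $L_\tau+\delta=Y_\tau\le H^n_\tau$. If it has an atom $(\tau,e)$, then $w_\tau(e)=D_\tau$, so $\hat k_\tau(e)>0$, and either $\hat k\le k$ or $\hat k\le w/2$ there.

In every case $Y_\tau>L_\tau$, and either $Y_\tau\le H^n_\tau$ or $Y_\tau<H_\tau$. Hence $L^m_\tau\le Y_\tau\le H^m_\tau$ for large $m$. ∎

### 3.4 Proof of Theorem 3

By Lemma 4 we may take the trap to be minimal. Fix $t_0\in(0,T]$ and put $\eta=(L_{t_0}+H_{t_0})/2$, which is admissible. Iterating Lemma 6 gives stopping times $t_0=\sigma_0\le\sigma_1\le\cdots$ and a process $Y$ that solves the equation on each $[t_0,\sigma_i]$. Let $\rho=\lim\sigma_i$.

The bound (8) on $[t_0,\sigma_i]$ does not depend on $i$. Hence $\int_{t_0}^\rho(\overline q-\underline q)(Z^Y,U^Y)\,dt<\infty$ a.s., and $Y$ extends to a regular process on $[t_0,\rho]$ with $\alpha^Y=f(\Theta^Y)$.

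In particular, both gaps converge along the sequence $\sigma_i$. At step $i$ one of them drops by at least $D_{\sigma_i}/4$, so $D_{\sigma_i}\to0$. Quasi-left-continuity now gives
$$L_\rho=Y_\rho=H_\rho .$$

On $[0,t_0]$, the pair $(L,H)$ is a trap for the terminal value $\eta$. Apply Lemma 5(a) there, and then its mirror image. This gives a trap $(L',H')$ inside it with $L'_{t_0}=H'_{t_0}=\eta$. Concatenate
$$(L',H')\text{ on }[0,t_0],\qquad(Y,Y)\text{ on }[t_0,\rho],\qquad(L,H)\text{ on }[\rho,T].$$
The values match at $t_0$ and at $\rho$. By Lemma 1(b), both components belong to $\mathcal Q$. They satisfy (10) on each piece, with $w=0$ on the middle one.

The concatenation is therefore a trap for $\xi$ inside $(L,H)$. By minimality it equals $(L,H)$, so $L_{t_0}=H_{t_0}$. As $t_0$ was arbitrary, $L=H$. Now (10) with $p=0$ says that this process solves (1). ∎

## 4. Proofs of the existence theorems

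**Proof of Theorem A.** Take $\gamma=1$. Let $P_t=\mathbb E_te^{\Xi_t}$, $\Sigma=\log P\ge0$ and $l'=l+\beta\Sigma_-$. Since $d\Xi=-(l+\beta\Xi)\,dt$, the process
$$P_t+\int_0^t\mathbb E_s\big[e^{\Xi_s}(l_s+\beta\Xi_s)\big]ds$$
is a martingale. By Jensen's inequality for $x\log x$, the integrand is a.e. at least $P_sl'_s$. So $P\exp(\int_0^\cdot l'ds)$ is a nonnegative local supermartingale, and
$$\mathbb E_t\exp\Big(|\xi|+\int_t^Tl'\,ds\Big)\le P_t.\tag{19}$$

Truncate the $y$-argument of $f$ to $[-\Sigma_-,\Sigma_-]$. The new generator satisfies (C), and it satisfies (Q) with $(l',0)$ in place of $(l,\beta)$. By (4), the pair (9) formed with $l'$ is a trap. By (19), it lies in $[-\Sigma,\Sigma]$. Theorem 3 gives a solution inside it, for which the truncation is inactive. ∎

**Proof of Theorem B.** Let $b(t)=(1+\|\xi\|_\infty)e^{C(T-t)}-1$ and $R=b(0)$. Truncate the arguments $y$ and $u$ of $f$ at $R$ and $2R$ respectively. By (B1), the new generator satisfies (C) and (Q), with $\beta=0$ and a constant $l$, which we take to be at least $C(1+R)$.

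Then $\pm b\in\mathcal Q$ after the rescaling by $\gamma$, and this rescaling preserves (10). Since $-b'=C(1+b)$ and $w=2b$, condition (B2) says that $(-b,b)$ is a trap. Theorem 3 gives a solution with $|Y|\le R$, and hence $|U|\le2R$. It solves the original equation.

For any bounded solution, (B1) and (8) with constant barriers show that $\mathbb E_\sigma\int_\sigma^T(|Z|^2+\|U\|_2^2)\,dt$ is bounded uniformly in $\sigma$. The jumps are bounded, so the stochastic integrals are BMO martingales. This last argument uses only (B1). ∎

## 5. Proof of Theorem C

Choose $R$ bounding both solutions, and apply (M) to $\Theta^Y$ and $\Theta^{Y'}$. By the BMO estimate just proved, $\mathbb E_t\int_t^TN^2ds$ is uniformly bounded.

Let $W_t=e^{Kt}(Y_t-Y'_t)$, and suppose that $m:=\|\sup_tW_t^+\|_\infty>0$. Put $X=m-W\ge0$, and denote its integrands by $z$ and $v$. Then $X_-+v\ge0$. Where $W_-\ge0$, the drift density of $X$ is at most $KN|z|-\nu(\Gamma v)$. With $\tilde c(x)=c(e^{-KT}x)$, we also have $(1+\Gamma)v\ge\tilde c(v)$ where $v>0$.

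Define
$$a_1=1,\qquad a_{i+1}=\max\{2a_i,\ 1/\tilde c(1/a_i)\},\qquad\psi(x)=\sum_{i=1}^ne^{-a_ix}\quad(x\ge0).$$
Since $\sum_{i\le k}a_i\le2a_k$, we have $(\psi')^2\le4\psi''$. Equivalently, $e^{-\psi/4}$ is concave. We claim that, at $x=X_-$,
$$I:=\psi(x+v)-\psi(x)-(1+\Gamma)\psi'(x)v\ge-12\Gamma^2.\tag{20}$$

*Case $\Gamma\ge-1/2$.* Put $s=-\psi'(x)v/4$. Concavity of $e^{-\psi/4}$ gives $s>-1$ and $\psi(x+v)-\psi(x)\ge-4\log(1+s)$. Minimising over $s$,
$$I\ge4[(1+\Gamma)s-\log(1+s)]\ge4[\log(1+\Gamma)-\Gamma]\ge-4\Gamma^2 .$$

*Case $\Gamma<-1/2$ and $v\le0$.* Convexity of $\psi$ gives $I\ge-\Gamma\psi'(x)v\ge0$.

*Case $\Gamma<-1/2$ and $v>0$.* Here
$$I\ge\sum_{i=1}^ne^{-a_ix}\big[a_i\tilde c(v)-\min(1,a_iv)\big].$$
The indices with $a_iv\le1$ contribute at least $-2$ in total. The first index with $a_iv>1$ contributes at least $-1$. For each later index $k$ we have $a_k\tilde c(v)\ge a_{i+1}\tilde c(1/a_i)\ge1$, so its contribution is nonnegative. Thus $I\ge-3\ge-12\Gamma^2$, which proves (20).

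The Brownian terms satisfy $\psi'KN|z|+\frac12\psi''|z|^2\ge-2K^2N^2$. So where $W_-\ge0$, the drift density of $\psi(X)$ is at least $-14K^2N^2$.

Fix $t$ and let $\tau=\inf\{s\ge t:W_s\le0\}\le T$. Then $X_\tau\ge m$, and
$$\psi(X_t)\le\sum_{i\ge1}e^{-a_im}+14K^2\,\mathbb E_t\int_t^TN^2ds\le C',$$
with $C'$ independent of $n$ and $t$. By the definition of $m$, the process $X$ comes arbitrarily close to $0$ with positive probability. Hence $n=\psi(0)\le C'$ for all $n$, a contradiction. ∎

## 6. Integral generators and sharpness

**Proof of Corollary D.** Continuity follows from dominated convergence along subsequences. Condition (B2) holds because $h(-p)\le0\le h(p)$.

For (B1), it suffices by symmetry to show that $g\le j_\gamma$ on $[-R,R]$ for large $\gamma$. Write $K=K_R$, take $\varepsilon=\varepsilon_R\le1$, and let $\gamma\ge2K(1+1/\varepsilon)$. For $x\ge0$ we have $j_\gamma(x)\ge\gamma x^2/2\ge Kx^2$. For $x=-s<0$,
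$$g(-s)\le\min\{Ks^2,(1-\varepsilon)s\}\le\frac{\gamma s^2}{2+\gamma s}\le j_\gamma(-s).$$
In the middle inequality, use the first term of the minimum if $\gamma s\le2/\varepsilon$, and the second otherwise.

Under the additional assumptions, (M) holds with $\Gamma=1_{\{u\ne u'\}}(g(u)-g(u'))/(u-u')$. Theorems B and C now apply. ∎

**Proof of Proposition E.** Suppose $h(x)=x+g(x)$ is strictly increasing. By compactness, the second inequality in (3) holds. Assumption 2 holds by the remark after Corollary D. So the corollary gives existence and uniqueness.

Now suppose $h$ is not strictly increasing. It is continuous with $h'(0)=1$, so it is not injective. Choose $a\ne b$ with $h(a)=h(b)$.

Take a measurable $\iota:E\to\mathbb R$ that maps $\lambda$ to Lebesgue measure, and put $A_t^\pm=\{0<\pm\iota<1/(T-t)\}$. Let $(\tau,e)$ be the first atom of $\mu$ with $e\in A_\tau^+\cup A_\tau^-$. Then $\tau<T$ a.s. and $\mathbb E\int_0^\tau2(T-t)^{-1}dt=1$.

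Put $c=(a+b)/2$, and let $\xi=\pm c$ according as $e\in A^\pm_\tau$. For either value $y=\pm(b-a)/2$, define
$$Y_t=y1_{\{t<\tau\}}+\xi1_{\{t\ge\tau\}},\qquad Z=0,\qquad U_t=1_{\{t\le\tau\}}\big[(c-y)1_{A_t^+}+(-c-y)1_{A_t^-}\big].$$
Then $U$ is square integrable and $dY=U\,d\mu$. Equation (1) therefore reduces to $\int h(U_t)\,d\lambda=0$. This holds because $h$ is odd:
$$h(c-y)+h(-c-y)=\pm(h(a)-h(b))=0 .$$
So there are two distinct bounded solutions. ∎

**Remark.** The hypotheses of Theorem B cannot be replaced by $|f|\le C\|u\|_2^2$. Take a standard Poisson process $\Pi$, the generator $f(u)=u^2$, and $\xi=-2\cdot1_{\{\Pi_T\ge1\}}$. Since $f$ is locally Lipschitz, bounded solutions on $[t,T]$ are unique. Before the first jump, $U$ must therefore solve $U'=U+U^2$ with $U_T=-2$. This gives $U_t=(e^{T-t}/2-1)^{-1}$, so no bounded solution exists if $T>\log2$.
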